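\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Threshold Mass and Critical Entanglement of an Impurity in a One-Dimensional Ideal Bose System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground-state entanglement between an impurity and a large number $N$ of ideal bosons in a one-dimensional harmonic trap, for any finite contact repulsion $g$. For four bosons the entropy was found numerically to peak at a mass ratio between 3 and 4, and the behavior of larger systems was left open. We prove that the peak moves to the mass ratio $\mu_cN+O(N^{1/3})$. The coefficient $\mu_c$ is given in closed form and grows as $4g/\sqrt\pi$ for strong repulsion. The height of the peak is $\frac16\log_2N$ plus a constant, and its limiting shape is the Shannon entropy of a quartic oscillator. We also obtain the exact limits of the entropy and of all natural occupations of the impurity on both sides of the peak. No mean-field, adiabatic or scaling assumption is made.
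\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in one-dimensional traps allow one to follow how collective behavior emerges as particles are added to a system~\cite{sowinski,mistakidis}. The simplest mixture in which this can be studied has a single impurity in a cloud of bosons, and it has been realized with atoms of unequal mass~\cite{catani}. A repulsive impurity sits at the edge of the cloud if it is light, and in the middle if it is heavy. Garc\'{\i}a-March, Dehkharghani and Zinner~\cite{source} followed this change by numerical diagonalization for up to four ideal bosons. They found that the entanglement entropy has a maximum, at a mass ratio between 3 and 4 for four bosons. They asked whether this persists for more bosons and how the threshold mass behaves for growing repulsion.

The same system has been treated with an adiabatic ansatz~\cite{adiabatic}. For equal masses, the expulsion of the impurity has been studied by diagonalization for up to seven bosons and in mean-field theory~\cite{rojo}, and the energy at infinite repulsion has been related to a capture problem for diffusing particles~\cite{biroli}. There are also simulations for unequal traps~\cite{pyzh} and for interacting bosons in a box~\cite{breu}. Rigorous work on impurities has derived effective polaron Hamiltonians~\cite{mysliwy,lampart}. To our knowledge, neither the position nor the height of the entanglement peak has been determined for large systems.

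The closest results on critical entanglement concern the Dicke model, whose exponents also describe an impurity in a bosonic Josephson junction~\cite{mumford}. Its entropy diverges logarithmically at the transition in the thermodynamic limit~\cite{lambert}. The law $\frac16\log N$ at the critical point was deduced from a scaling hypothesis~\cite{vidal}, and a quartic oscillator was used to obtain finite-size scaling and the linear entropy in the adiabatic regime~\cite{liberti}. The exponents that we find are those predicted in these works.

Here we solve the large-$N$ problem of Ref.~\cite{source} for the full continuum Hamiltonian. We locate the maximum of the entropy among all mass ratios larger than one, and we derive its height and shape. Section~\ref{sec:model} introduces the model and the critical mass ratio, and Sec.~\ref{sec:results} presents the results on entanglement. The proofs are given in the appendices.

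\section{Hamiltonian of the system and critical mass ratio}
\label{sec:model}

We consider $N$ bosons with coordinates $x_i$ and an impurity with coordinate $y$. The impurity is $m\ge1$ times heavier than a boson, and all particles have the same trap frequency. In the oscillator units of the bosons,
\begin{equation}
H=-\frac{1}{2m}\partial_y^2+\frac m2y^2+\sum_{i=1}^Nh_y^{(i)},\qquad
h_y=-\frac12\partial_x^2+\frac12x^2+g\,\delta(x-y).
\end{equation}
The coupling $0<g<\infty$ is fixed throughout. The ground state $\Psi$ is unique, positive, and even under the reflection of all coordinates. The density matrix of the impurity is
\begin{equation}
\rho(y,y')=\int d^Nx\,\Psi(x,y)\Psi(x,y').
\end{equation}
Its eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ are the natural occupations, and the entanglement entropy is $S=-\sum_k\lambda_k\log_2\lambda_k$. As in Ref.~\cite{source}, the threshold $m_{\rm th}$ is a mass ratio at which $\lambda_0$ is smallest. We denote by $m_{\max}$ a mass ratio at which $S$ is largest.

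Let $f_y>0$ be the normalized ground state of $h_y$, and write its energy as $\frac12+\nu(u)$ with $u=y^2$. The adiabatic potential~\cite{adiabatic} per boson is
\begin{equation}
V(y)=\frac\mu2y^2+\nu(y^2),\qquad \mu=\frac mN .
\end{equation}
The value $\nu_0=\nu(0)\in(0,1)$ solves the equation~\cite{busch}
\begin{equation}
L(\nu_0)=-g,\qquad L(z)=\frac{2\,\Gamma\big(\frac{1-z}2\big)}{\Gamma\big(-\frac z2\big)} .
\end{equation}
In Appendix~\ref{app:pot} we prove that, for every $g$ and every $u\ge0$,
\begin{equation}
\nu'(u)<0,\qquad \nu''(u)>0 .
\label{convex}
\end{equation}
The potential therefore changes shape exactly once, at $\mu_c=-2\nu'(0)$. For $\mu\ge\mu_c$ its only minimum is $y_0=0$. For $\mu<\mu_c$ it has two minima $\pm y_0$, with $-2\nu'(y_0^2)=\mu$. The curvature $\kappa=V''(y_0)$ is positive except at $\mu_c$. Equation~(\ref{convex}) thus excludes both a first-order transition and a second critical point. In terms of the digamma function $\psi$ we find
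\begin{equation}
\mu_c=\frac{4\,(g^2+2\nu_0+1)}{\psi\big(-\frac{\nu_0}2\big)-\psi\big(\frac{1-\nu_0}2\big)}
\simeq\begin{cases}2g/\sqrt\pi,& g\to0,\\ 4g/\sqrt\pi,& g\to\infty.\end{cases}
\label{muc}
\end{equation}

Below, $N$ is large. The positive constants $c$ and $C$ depend only on $g$ and on the compact set to which $\mu$, or a rescaled version of it, is restricted. We write $A\asymp B$ for $cB\le A\le CB$.

\section{Entanglement entropy and threshold mass for many bosons}
\label{sec:results}

Our first result holds across the transition. Uniformly for $\mu$ in any compact subinterval of $(0,\infty)$,
\begin{equation}
\lambda_0\asymp2^{-S}\asymp\Big(|\mu-\mu_c|+N^{-2/3}\Big)^{1/4}.
\label{main}
\end{equation}
This is proved in Appendix~\ref{app:main}. If the interval is large enough, then all remaining $m\ge1$ satisfy
\begin{equation}
1/\lambda_0\le2^S\le C\ln N ,
\label{outside}
\end{equation}
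as shown in Appendix~\ref{app:bounds}. Both $S$ and $\lambda_0$ are continuous in $m$. Comparison with their values at $m=\mu_cN$ therefore locates the global extrema:
\begin{equation}
m_{\rm th},\,m_{\max}=\mu_cN+O(N^{1/3}),\qquad
\max_mS=\tfrac16\log_2N+O(1),\qquad
\min_m\lambda_0\asymp N^{-1/6}.
\label{threshold}
\end{equation}
Hence the peak survives for many bosons, but neither its position nor its height stays bounded.

Next we give the limit of the entropy away from the peak. Let $\Delta_j$, $j\ge1$, be the excitation energies of $h_{y_0}$, and let $v_j$ be the overlap of the $j$th real excited orbital with $\partial_yf_y$ at $y_0$. Define
\begin{equation}
\Sigma(\omega)=2\omega^2\sum_j\frac{\Delta_jv_j^2}{\Delta_j^2+\omega^2},\qquad
M=\mu+2\sum_j\frac{v_j^2}{\Delta_j},
\label{Sigma}
\end{equation}
and
\begin{equation}
\sigma_Y^2=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac1{\mu\omega^2+\kappa+\Sigma},\qquad
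\sigma_P^2=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\frac{\mu\,(\kappa+\Sigma)}{\mu\omega^2+\kappa+\Sigma},\qquad
\sigma=\sigma_Y\sigma_P .
\label{variances}
\end{equation}
In Appendix~\ref{app:gauss} we prove that $\lambda_k\to(\sigma-\frac12)^k/(\sigma+\frac12)^{k+1}$ for fixed $\mu>\mu_c$. For fixed $\mu<\mu_c$ each of these numbers is halved and occurs twice. Correspondingly,
\begin{equation}
\lim_{N\to\infty}S=\big(\sigma+\tfrac12\big)\log_2\big(\sigma+\tfrac12\big)-\big(\sigma-\tfrac12\big)\log_2\big(\sigma-\tfrac12\big)
+\begin{cases}1,&\mu<\mu_c,\\0,&\mu>\mu_c.\end{cases}
\label{limit}
\end{equation}
The additional bit records on which side of the trap the impurity sits. For $\mu\ge\mu_c$ we have $\kappa=\mu-\mu_c$, and the sum has the closed form
\begin{equation}
\Sigma(\omega)=\frac{g\,\mu_c}{g^2+2\nu_0+1}\Big[g+\tfrac12L(\nu_0+i\omega)+\tfrac12L(\nu_0-i\omega)\Big].
\label{closed}
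\end{equation}
As a check, note that $L(\nu_0+1)=2(\nu_0+1)/g$ and $L(\nu_0-1)=2\nu_0/g$. The denominator in Eq.~(\ref{variances}) then vanishes at $\omega=\pm i$, as the center-of-mass mode of frequency one requires.

Finally we resolve the peak itself. Take $M$ and $\sigma_P$ at $\mu=\mu_c$, where both are finite, and let $\theta_t(s)$ be the normalized positive ground state of
\begin{equation}
-\frac1{2M}\partial_s^2+\frac t2s^2+\frac{\nu''(0)}2s^4 .
\label{quartic}
\end{equation}
In Appendix~\ref{app:window} we prove that for $m=\mu_cN+tN^{1/3}$, uniformly for bounded $t$,
\begin{equation}
S=\tfrac16\log_2N+\mathcal S(t)+o(1),\qquad
\mathcal S(t)=-\int\theta_t^2\log_2\theta_t^2\,ds+\frac12\log_2\frac{e\,\sigma_P^2}{2\pi}.
\label{scaling}
\end{equation}
Rescaling $s$ shows that $g$ only sets the unit of $t$ and an additive constant, so the shape is the same for all couplings. Together with Eq.~(\ref{threshold}), this gives
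\begin{equation}
\max_mS=\tfrac16\log_2N+\max_t\mathcal S(t)+o(1),
\end{equation}
and every accumulation point of $(m_{\max}-\mu_cN)/N^{1/3}$ maximizes $\mathcal S$. We also prove that $\mathcal S'(t)<0$ for $t\ge0$. The peak therefore lies on the light side of the transition, with $\mu_cN-m_{\max}\asymp N^{1/3}$.

\section{Conclusions}

We have shown that, for many bosons, the entanglement of the impurity peaks at a continuous transition between localization at the edges and localization in the center. The threshold mass is asymptotically proportional to the number of bosons, with a coefficient that diverges linearly for strong repulsion. The entropy grows as $\frac16\log_2N$ in a window of mass ratios of width $N^{1/3}$, and it has a finite limit on either side.

All statements take $N\to\infty$ at fixed $g$, and the errors are not uniform in $g$. For $g=10$, Eq.~(\ref{muc}) gives $\mu_c\approx21$, far above the values $m_{\rm th}/N\approx1$ reported in Ref.~\cite{source} for $N\le4$. The asymptotic formulas should not be applied to such small and strongly coupled systems. The limit $g\to\infty$ at fixed $N$ is not covered here, and we have not proved that the maximizer of $\mathcal S$ is unique.

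\appendix

\section{Adiabatic potential}
\label{app:pot}

Let $\psi_n$ be the oscillator eigenfunctions. Clearly $\nu>0$. The combination of $\psi_0$ and $\psi_1$ that vanishes at $y$ has energy at most $3/2$ and changes sign, so $\nu<1$. The eigenvalue equation gives
\begin{equation}
\langle\psi_n,f_y\rangle=-\frac{g\,f_y(y)\,\psi_n(y)}{n-\nu},
\label{coeff}
\end{equation}
and hence $1/g+\sum_n\psi_n(y)^2/(n-\nu)=0$. By Mehler's formula this reads
\begin{equation}
F(u,\nu)\equiv\frac{\sqrt\pi}g-\frac{e^{-u}}\nu+I(u,\nu)=0,\qquad
I=\int_0^\infty e^{\nu s}\Big[\frac{1+\tau}{2\sqrt\tau}\,e^{-u\tau}-e^{-u}\Big]ds,
\label{F}
\end{equation}
where $\tau=\tanh(s/2)$. The bracket is $O(e^{-s})$ for large $s$, so $F$ is smooth for real $u$ and $0<\nu<1$. Both partial derivatives of $e^uF$ are positive for $u\ge0$. Thus $\nu(u)$ is smooth and $\nu'<0$.

\emph{Convexity.} We use the argument behind the rule of signs for Laplace transforms~\cite{polya}. Let $\alpha-\beta u$, with $\beta>0$, be the tangent to $\nu$ at $u_*$, and put $J(u)=F(u,\alpha-\beta u)$. At $u_*$ we have $J=J'=0$ and $J''=-\nu''\partial_\nu F$, where $\partial_\nu F>0$. We must show that $J''(u_*)<0$.

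Write $1/\nu=\int_{-\infty}^0e^{\nu s}ds$. Substitute $z=\beta s+\tau$ in the term containing $e^{-u\tau}$, and $z=\beta s+1$ in the two terms containing $e^{-u}$. To justify the separate substitutions, cut the integrals at $s=T$. The mismatch of the upper limits in $z$ then contributes $O(e^{(\nu-1)T})$, which tends to zero. Near $u_*$ we obtain the absolutely convergent representation
\begin{equation}
J(u)=\frac{\sqrt\pi}g+\frac1\beta\int_{-\infty}^\infty e^{-zu}\,e^{\alpha(z-1)/\beta}\,[R(z)-1]\,dz .
\end{equation}
Here $R=0$ for $z<0$, while for $z>0$
\begin{equation}
\ln R=\frac\alpha\beta(1-\tau)+\ln\frac{1+\tau}{2\sqrt\tau}-\ln\Big(1+\frac{1-\tau^2}{2\beta}\Big),
\end{equation}
and $\tau$ increases from 0 to 1 with $z$.

As functions of $\tau$, the first term is linear and the third is convex. The second has second derivative $1/(2\tau^2)-1/(1+\tau)^2>0$. Thus $\ln R$ is strictly convex in $\tau$, diverges at $\tau=0$ and vanishes at $\tau=1$. Consequently $R-1$ is positive on an interval $(0,z_*)$ and negative outside it. If $z_*$ were infinite, then $z(R-1)>0$ for all $z\ne0$, contradicting $J'(u_*)=0$. Hence $z_*$ is finite, and at $u_*$
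\begin{equation}
J''=J''+z_*J'=\frac1\beta\int z(z-z_*)\,e^{-zu_*}e^{\alpha(z-1)/\beta}\,[R(z)-1]\,dz<0 .
\end{equation}
This proves Eq.~(\ref{convex}).

\emph{Large distances.} Equation~(\ref{F}) says that $\ln\nu=-u-\ln(\sqrt\pi/g+I)$ with $I\ge0$, so $\nu\to0$ as $u\to\infty$. Uniformly in $u\ge0$, the bracket in $I$ and its first two $u$ derivatives are bounded by $Cs^{-1/2}$ for $s\le1$ and by $Ce^{-s}$ for $s\ge1$. By dominated convergence, $I$ and its derivatives up to second order tend to zero, uniformly for $\nu\le1/2$. Implicit differentiation gives $(\ln\nu)'\to-1$ and $(\ln\nu)''\to0$. With Eq.~(\ref{convex}), this yields the first part of
\begin{equation}
\nu\asymp-\nu'\asymp\nu''\asymp e^{-u},\qquad \|\partial_yf_y\|^2\le C(1+u)e^{-u}\qquad(u\ge0).
\label{tails}
\end{equation}
For the second part, note that $f_y$ is the normalization of
\[
\tilde f_y=\psi_0-\frac{\nu}{\psi_0(y)}\sum_{n\ge1}\frac{\psi_n(y)}{n-\nu}\,\psi_n .
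\]
Since $\|\tilde f_y\|\ge1$, we have $\|\partial_yf_y\|\le\|\partial_y\tilde f_y\|$. The prefactor $\nu/\psi_0(y)$ and its derivative are $O((1+|y|)e^{-u/2})$. The sum and its derivative have bounded norm, because the Sobolev inequality bounds $\sum_n[\psi_n(y)^2+\psi_n'(y)^2]/(n+\frac12)^2$ uniformly in $y$.

\emph{Values at the center.} Let $\ell(x)$ be minus the logarithmic derivative of the oscillator solution of energy $\nu+\frac12$ that decays at $+\infty$. Then $\ell(0)=L(\nu)$ and $\ell'=\ell^2+2\nu+1-x^2$. The contact condition is $\ell(y)+\ell(-y)=-2g$. Expanding it gives $L(\nu)=-g+g(g^2+2\nu_0+1)u+O(u^2)$, and so
\begin{equation}
\mu_c=2g\,(g^2+2\nu_0+1)\,\frac{d\nu_0}{dg}.
\end{equation}
Logarithmic differentiation of $L(\nu_0)=-g$ gives Eq.~(\ref{muc}). Its limits follow from $\nu_0\simeq g/\sqrt\pi$ for small $g$ and $1-\nu_0\simeq2/(\sqrt\pi g)$ for large $g$.

At $y=0$ the function $\partial_yf_y$ is odd, and the odd orbitals are unperturbed. By Eq.~(\ref{coeff}), its overlap with an odd $\psi_n$ is $-gf_0(0)\psi_n'(0)/(n-\nu_0)$, and the excitation energy is $n-\nu_0$. The Hellmann--Feynman theorem gives $f_0(0)^2=d\nu_0/dg$. Equation~(\ref{closed}) then follows from the partial fraction expansion
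\[
L(z)-L(\nu_0)=\sum_{n\ \rm odd}\psi_n'(0)^2\Big[\frac1{n-\nu_0}-\frac1{n-z}\Big].
\]

\section{Bounds on the natural occupations}
\label{app:bounds}

Put $W=V-\min V$ and $d=\big||y|-y_0\big|$. Subtracting a constant from $H$ gives
\begin{equation}
\tilde H=-\frac1{2m}\partial_y^2+NW(y)+\mathcal K_y,\qquad
\mathcal K_y=\sum_i\big(h_y^{(i)}-\tfrac12-\nu\big)\ge\gamma\,\mathcal N_y .
\end{equation}
Here $\mathcal N_y$ counts the bosons outside $f_y$, and $\gamma=1-\nu_0$ because the second level of $h_y$ is at least $3/2$. All three terms are nonnegative, so the expectation of each is at most the ground-state energy $E$ of $\tilde H$. The adiabatic trial state $\phi(y)\prod_if_y(x_i)$ of Ref.~\cite{adiabatic} gives, for real normalized $\phi$,
\begin{equation}
E\le\int\Big[\frac{\phi'^2}{2m}+\Big(NW+\frac{\|\partial_yf_y\|^2}{2\mu}\Big)\phi^2\Big]dy .
\label{trial}
\end{equation}

\emph{Upper bound on the entropy.} Consider $A=-l^2\partial_y^2+d^2/l^2$. Its potential is below a level $\Lambda$ on at most two intervals, of total length at most $4l\sqrt\Lambda$. By Neumann bracketing, $A$ has at most $2+4\Lambda/\pi$ eigenvalues below $\Lambda$. Its eigenvalues thus obey $A_k\ge\pi(k-1)/4$ for $k\ge0$. We use ${\rm Tr}\,\rho A\ge\sum_k\lambda_kA_k$ and optimize $l$ to get
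\begin{equation}
\bar k\equiv\sum_kk\lambda_k\le1+\frac8\pi\,\|\partial_y\Psi\|\,\langle d^2\rangle^{1/2},\qquad
\frac1{\lambda_0}\le2^S\le e\,(1+\bar k).
\label{upper}
\end{equation}
The last inequality holds because the geometric distribution maximizes the entropy at given mean.

\emph{Upper bound on $\lambda_0$.} The center of mass $X=(my+\sum_ix_i)/(m+N)$ separates. Hence $\Psi=G(X)\Phi(x_1-y,\dots,x_N-y)$, with a normalized Gaussian $G\propto e^{-(m+N)X^2/2}$. Let $n(y)=\rho(y,y)$. The identity $G=\|G\|_1\,G^2*G^2$ gives
\[
\int G(X)\,\Phi^2\,d^Nx=\|G\|_1\,(G^2*n)(y)\le\|G\|_1\|n\|_\infty .
\]
If $X'$ corresponds to $y'$ at the same $x_i$, then $\sqrt{G(X)G(X')}\le G(0)e^{-(m+N)(X-X')^2/8}$. Moreover $G(0)\|G\|_1=\sqrt2$. The Cauchy--Schwarz inequality, followed by $\lambda_0\le\sup_y\int\rho(y,y')dy'$, gives
\begin{equation}
0\le\rho(y,y')\le\sqrt2\,\|n\|_\infty\exp\Big[-\frac{m^2(y-y')^2}{8(m+N)}\Big],\qquad
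\lambda_0\le\frac{4\sqrt{\pi(m+N)}}m\,\|n\|_\infty .
\label{kernel}
\end{equation}

\emph{Proof of Eq.~(\ref{outside}).} If $\mu\ge2\mu_c$, then $my^2/4\le NW\le my^2/2$ by Eq.~(\ref{convex}). A trial function of width $m^{-1/2}$ gives $E\le C$.

If $\mu$ is so small that $y_0\ge1$, then $\mu\asymp e^{-y_0^2}$ by Eq.~(\ref{tails}), so $y_0^2\le C\ln N$. We have $W\asymp\mu(u-y_0^2)^2$ for $|u-y_0^2|\le1$, and $W\ge c\mu|u-y_0^2|$ elsewhere by convexity. Hence $NW\ge cmd^2$. A trial function supported in $|y-y_0|\le1/(3y_0\sqrt m)$ gives $E\le Cy_0^2$.

In both cases $\|\partial_y\Psi\|^2\le2mE$ and $\langle d^2\rangle\le CE/m$. Equation~(\ref{upper}) then proves Eq.~(\ref{outside}).

\emph{Intermediate masses.} From now on $\mu$ lies in a compact subinterval of $(0,\infty)$, and $\epsilon=|\mu-\mu_c|$. Equation~(\ref{convex}) gives $y_0^2\asymp\epsilon$ for $\mu<\mu_c$. On both sides of the transition it gives
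\begin{equation}
W\asymp(\epsilon+d^2)\,d^2\quad(d\le1),\qquad W\ge c\,d^2\quad(d\ge1).
\label{W}
\end{equation}
A trial function of width $N^{-1/2}$ gives $E\le C$. Thus
\begin{equation}
\|\partial_y\Psi\|^2\le CN,\qquad\langle NW\rangle+\langle\mathcal K_y\rangle\le C,\qquad\langle\mathcal N_y\mathcal K_y\rangle\le C .
\label{apriori}
\end{equation}
To prove the last bound, pair $\tilde H\Psi=E\Psi$ with $\mathcal N_y\Psi$ and drop nonnegative terms. This gives
\[
\langle\mathcal N_y\mathcal K_y\rangle\le E\langle\mathcal N_y\rangle+\frac1{2m}\|(\partial_y\mathcal N_y)\Psi\|\,\|\partial_y\Psi\| .
\]
In terms of creation and annihilation operators, $\partial_y\mathcal N_y=-a^\dagger(\partial_yf_y)a(f_y)-a^\dagger(f_y)a(\partial_yf_y)$, with $\partial_yf_y\perp f_y$. The first norm is therefore at most $C\sqrt N\langle\mathcal N_y+1\rangle^{1/2}$, and the right side is bounded.

\section{Comoving frame}
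\label{app:frame}

We combine the shift of Lee, Low and Pines~\cite{llp} with the excitation representation of Ref.~\cite{lnss}. Fix a reference point $\bar y$, equal to $0$ or $y_0$. The orbital $\varphi_y(z)=f_y(z+y)$ is the ground state of $-\frac12\partial_z^2+\frac12(z+y)^2+g\delta(z)$. By analytic perturbation theory it is smooth in $y$ in the oscillator form domain $\mathcal Q$. With $\varphi=\varphi_{\bar y}$, the orthogonal operator
\[
O_y=1-\frac{|\varphi+\varphi_y\rangle\langle\varphi+\varphi_y|}{1+\langle\varphi,\varphi_y\rangle}+2|\varphi_y\rangle\langle\varphi|
\]
maps $\varphi$ to $\varphi_y$, and $O_{\bar y}=1$. Let $U_y$ be $O_y$ followed by the translation by $y$, so that $U_y\varphi=f_y$. Define
\[
k_y=U_y^\dagger\big(h_y-\tfrac12-\nu\big)U_y,\qquad B_y=U_y^\dagger\partial_yU_y,\qquad v(y)=B_y\varphi\perp\varphi .
\]
The $k_y$ are bounded forms on $\mathcal Q$, and the $B_y$ are antisymmetric operators, bounded from $\mathcal Q$ to $L^2$. Both depend smoothly on $y$. Moreover $k_y\varphi=0$, and on $\varphi^\perp$ the form $k_y$ is equivalent to the squared $\mathcal Q$ norm, uniformly for bounded $y$.

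We apply $U_y^\dagger$ to every boson and record only the particles outside $\varphi$. A state then becomes a function $\xi(y)$ with values in the Fock space over $\varphi^\perp$, with particle number $\mathcal N\le N$. The operators $\mathcal N_y$ and $\mathcal K_y$ become $\mathcal N$ and $K_y=d\Gamma(k_y)$, where $d\Gamma$ denotes second quantization on $\varphi^\perp$. The derivative $N^{-1/2}\partial_y$ becomes
\begin{equation}
D_N=\frac{\partial_y}{\sqrt N}+a^\dagger(v(y))\sqrt{1-\frac{\mathcal N}N}-\sqrt{1-\frac{\mathcal N}N}\,a(v(y))+\frac{d\Gamma(B_y)}{\sqrt N}.
\end{equation}
Put $b_y=a^\dagger(v(y))-a(v(y))$, $b=b_{\bar y}$, $K=K_{\bar y}$ and $D=N^{-1/2}\partial_y+b$. We compare the exact energy $\mathcal E_N$ with a simpler one,
\begin{equation}
\mathcal E_N(\xi)=\frac{\|D_N\xi\|^2}{2\mu}+\langle K_y+NW\rangle_\xi,\qquad
\mathcal E(\xi)=\frac{\|D\xi\|^2}{2\mu}+\langle K+NW\rangle_\xi .
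\end{equation}

\emph{Comparison.} Let $\xi$ be supported in a fixed bounded interval of $y$. The Cauchy--Schwarz inequality in each particle sector gives $\|d\Gamma(B_y)\xi\|^2\le C\langle\mathcal NK\rangle_\xi$. Also $1-\sqrt{1-\mathcal N/N}\le\sqrt{\mathcal N/N}$ and $\gamma\mathcal N\le K$. Hence
\begin{equation}
\big\|(D_N-N^{-1/2}\partial_y-b_y)\xi\big\|^2\le\frac CN\big\langle(\mathcal N+1)(K+1)\big\rangle_\xi .
\label{Derror}
\end{equation}
Smoothness gives $\|(b_y-b)\xi\|\le C\|(y-\bar y)(\mathcal N+1)^{1/2}\xi\|$ and $\pm(K_y-K)\le C|y-\bar y|K$. With
\[
\mathcal R(\xi)^2=\Big\langle\Big[(y-\bar y)^2+\frac{\mathcal N+1}N\Big](K+1)\Big\rangle_\xi
\]
we conclude that
\begin{equation}
\|(D_N-D)\xi\|\le C\,\mathcal R(\xi),\qquad|\mathcal E_N(\xi)-\mathcal E(\xi)|\le C\,\mathcal R(\xi).
\label{compare}
\end{equation}
The second inequality holds whenever $\|\xi\|$, $\mathcal R(\xi)$ and one of the two energies are bounded.

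Let $\chi(y)$ be a fixed smooth cutoff with $0\le\chi\le1$ and $\|\chi\Psi\|\ge1/2$, and let $\xi_N$ be the normalized image of $\chi\Psi$. We apply the localization identity $\langle\vartheta\Psi,(\tilde H-E)\vartheta\Psi\rangle=\langle\vartheta'^2\rangle/(2m)$ to $\vartheta=\chi$ and to $\vartheta=(y-\bar y)\chi$. With Eq.~(\ref{apriori}) this gives
\begin{equation}
\mathcal E_N(\xi_N)=E+O(1/N),\qquad\langle\mathcal NK\rangle_{\xi_N}\le C,\qquad
\mathcal R(\xi_N)^2\le C\langle(y-\bar y)^2\rangle_{\xi_N}+\frac CN .
\label{xiN}
\end{equation}

\emph{Effective mass.} Let $\Delta_j$, $v_j$ and $M$ now refer to $\bar y$, and put $c_j=v_j\sqrt{2/\Delta_j}$. In oscillator variables,
\[
K=\frac12\sum_j\big(\pi_j^2+\Delta_j^2q_j^2-\Delta_j\big),\qquad b=-i\sum_jc_j\pi_j .
\]
A Fourier transform replaces $N^{-1/2}\partial_y$ by $iP$. Apart from $NW$, the energy $\mathcal E$ is then given by
\begin{equation}
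H(P)=\frac1{2\mu}\Big(P-\sum_jc_j\pi_j\Big)^2+K\ \cong\ H(0)+\frac{P^2}{2M}.
\label{fiber}
\end{equation}
The equivalence is the shift $\pi_j\to\pi_j+c_jP/M$, with $M=\mu+\sum_jc_j^2$. It is unitary and preserves the form domain of $K$, because $\sum_jv_j^2<\infty$ and $\Delta_j\ge\gamma$. If $E_0$ is the lowest energy of $H(0)$, we obtain
\begin{equation}
\mathcal E(\xi)\ge E_0\|\xi\|^2+\frac{\|\partial_y\xi\|^2}{2MN}+\langle NW\rangle_\xi .
\label{lower}
\end{equation}

The forms $H(0)+1$ and $K+1$ are equivalent, so $H(0)$ has compact resolvent. Keeping only finitely many $c_j$ changes $H(0)$ by a form whose relative bound tends to zero as more are kept. Eigenvalues and isolated eigenvectors therefore converge, the latter in form norm. Each truncation is a system of oscillators with frequencies at least $\gamma$. Hence $H(0)$ has a unique real Gaussian ground state $\Omega$, with a gap of at least $\gamma$. Pairing its eigenvalue equation with $\min(\mathcal N,j)\Omega$ and letting $j\to\infty$ gives $\langle\mathcal NK\rangle_\Omega\le C$, as in the proof of Eq.~(\ref{apriori}). Restricting the trial states below to $\mathcal N\le N$ therefore changes their energy by $O(N^{-1/2})$.

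\section{Uniform estimate across the transition}
\label{app:main}

Take $\bar y=0$ and an even cutoff with $\chi=1$ wherever $|y|\le y_0+1$. Equations~(\ref{W}) and (\ref{apriori}) give
\begin{equation}
\big\langle(1-\chi^2)(1+d^2)\big\rangle\le C/N.
\label{outer}
\end{equation}
Define $\eta=\epsilon^{1/2}+N^{-1/3}$ and $r=(N\eta)^{-1/2}$. Then $r\le N^{-1/3}\le\eta$, $y_0\le C\eta$ and $\epsilon+r^2\asymp\eta^2$.

For the upper bound on $E$ we use $\phi(y)\Omega$, where $\phi$ is a real normalized bump of width $r$ at $y_0$. The cross term in $\|D\phi\Omega\|^2$ vanishes, so
\[
\mathcal E(\phi\Omega)\le E_0+\frac C{Nr^2}+CN(\epsilon+r^2)r^2\le E_0+C\eta .
\]
Since $\mathcal R(\phi\Omega)\le C\eta$, Eq.~(\ref{compare}) gives $E\le E_0+C\eta$.

For the lower bound put $w=\langle NW\rangle_{\xi_N}$. Treating $d\le r$ and $d>r$ separately in Eq.~(\ref{W}), we find
\begin{equation}
d^2\le r^2\big(1+CNW/\eta\big).
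\label{dbound}
\end{equation}
Hence $\mathcal R(\xi_N)^2\le C(\eta^2+\eta w)$ by Eq.~(\ref{xiN}). Equations~(\ref{compare}), (\ref{xiN}) and (\ref{lower}) now give
\[
\frac{\|\partial_y\xi_N\|^2}{2MN}+w\le C\eta+C\sqrt{\eta w}.
\]
It follows that $w\le C\eta$. With Eqs.~(\ref{outer}) and (\ref{dbound}) we obtain
\begin{equation}
\|\partial_y\xi_N\|\le C/r,\qquad\langle d^2\rangle\le Cr^2,\qquad\mathcal R(\xi_N)\le C\eta,\qquad\mathcal E(\xi_N)\le E_0+C\eta .
\label{sharp}
\end{equation}

Equation~(\ref{upper}) now gives $\bar k\le C\eta^{-1/2}$ and $2^S\le C\eta^{-1/2}$. For the converse we use the inequality $\sup_y\|\xi(y)\|^2\le\|\xi\|\,\|\partial_y\xi\|$. Applied to $\xi_N$ it gives $\chi^2n\le C/r$, and applied to $(1-\chi)\Psi$ it gives $(1-\chi)^2n\le C$. Thus $\|n\|_\infty\le C/r$, and Eq.~(\ref{kernel}) yields $\lambda_0\le C\eta^{1/2}$. Altogether $c\eta^{1/2}\le2^{-S}\le\lambda_0\le C\eta^{1/2}$, which is Eq.~(\ref{main}).

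\section{Limit away from the transition}
\label{app:gauss}

Fix $\mu\ne\mu_c$, take $\bar y=y_0$, and put $Y=\sqrt N(y-y_0)$. Let $\chi=1$ near $y_0$, with support in $y>y_0/2$ if $y_0>0$. Then $NW\ge cY^2$ on the support, so $\mathcal R(\xi_N)=O(N^{-1/2})$. Also $NW\to\kappa Y^2/2$ locally uniformly. The limiting Hamiltonian is
\[
H_\infty=\frac{D^\dagger D}{2\mu}+K+\frac\kappa2Y^2,\qquad D=\partial_Y+b .
\]
Its form norm is equivalent to that of $-\partial_Y^2+Y^2+K$, so its resolvent is compact.

Truncate the $c_j$ as before. In the variables $Q_j=q_j+c_jY$ we have $D=\partial_Y$, and $H_\infty$ takes the Caldeira--Leggett form~\cite{caldeira}
\[
-\frac{\partial_Y^2}{2\mu}+\frac\kappa2Y^2+\frac12\sum_j\Big[\pi_j^2+\Delta_j^2(Q_j-c_jY)^2-\Delta_j\Big].
\]
Its frequencies are bounded below uniformly in the truncation, since $\kappa>0$, $\Delta_j\ge\gamma$ and $\sum_jc_j^2<\infty$.

For oscillators with mass matrix $\mathsf M$ and stiffness matrix $\mathsf K$, put $\mathsf G=(\omega^2\mathsf M+\mathsf K)^{-1}$. The ground-state covariances of positions and momenta are $\int\mathsf G\,d\omega/2\pi$ and $\int(\mathsf M-\omega^2\mathsf{MGM})\,d\omega/2\pi$. Eliminating the $Q_j$ gives $\mathsf G_{YY}=1/(\mu\omega^2+\kappa+\Sigma)$. We remove the truncation by form convergence, using monotone convergence in the integrals. Thus $H_\infty$ has a unique real Gaussian ground state $\xi_\infty$, in which $Y$ and $-iD$ have zero mean, zero symmetrized covariance, and the variances~(\ref{variances}).

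Let $\mathcal D$ be the span of products of a smooth, compactly supported function of $Y$ and an occupation-number state. Trial states from $\mathcal D$ and Eq.~(\ref{compare}) show that $\limsup E$ is at most the lowest energy of $H_\infty$. The $\xi_N$ are bounded in the form norm, so every subsequence has a norm-convergent subsequence. By Eqs.~(\ref{compare}) and (\ref{xiN}), lower semicontinuity and Fatou's lemma, the limit minimizes $H_\infty$. Hence $\xi_N\to\xi_\infty$ up to a sign.

If self-adjoint operators converge on a core of their limit, their unitary groups converge strongly (Theorems VIII.21 and VIII.25 of Ref.~\cite{reed}). Extend $D_N$ by zero to $\mathcal N>N$. By Eq.~(\ref{compare}), $D_N\to D$ on the core $\mathcal D$, so $e^{\tau D_N}\to e^{\tau D}$ strongly for real $\tau$. The characteristic function of the impurity in the normalized state $\chi\Psi$ is $\langle\xi_N,e^{i\alpha Y}e^{\tau D_N}\xi_N\rangle$. It therefore converges to that of the Gaussian state with the variances~(\ref{variances}). Since $\langle Y^2-\partial_Y^2\rangle$ is bounded, these density matrices lie in a set that is compact in trace norm, and so they converge in trace norm. The Gaussian state has the eigenvalues $(\sigma-\frac12)^k/(\sigma+\frac12)^{k+1}$~\cite{srednicki}.

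For $\mu>\mu_c$ we have $\|\Psi-\chi\Psi\|\to0$, which gives the limiting occupations. For $\mu<\mu_c$, $\Psi$ is the sum of $\chi\Psi$ and its mirror image, up to $O(N^{-1/2})$. On the support of $\chi$, the condition $\sum_ix_i\ge0$ forces $X\ge c$, which has probability $O(1/N)$. The two parts therefore have asymptotically disjoint supports in the boson coordinates, and the cross terms in $\rho$ vanish in trace norm. This leaves two blocks with the same spectrum and with traces tending to $1/2$.

In both cases $\bar k\le C$, so $\lambda_k\le C/k^2$ for $k\ge1$. Dominated convergence gives Eq.~(\ref{limit}).

\section{Shape of the peak}
\label{app:window}

Let $\mu=\mu_c+tN^{-2/3}$. By compactness it suffices to consider sequences along which $t$ converges. We use $\bar y=0$ and the state $\xi_N$ of Appendix~\ref{app:main}, now with $\eta\asymp r\asymp N^{-1/3}$. The quantities $E_0$, $M$ and $\Omega$ are taken at the actual $\mu$ and are continuous in it. With $s=N^{1/3}y$, the function $N^{4/3}W$ converges locally uniformly to the potential of Eq.~(\ref{quartic}) minus its minimum. Let $E_t$ be the lowest energy of Eq.~(\ref{quartic}), measured from that minimum.

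\emph{Improved comparison.} Write $\|\xi\|_K=\|(K+1)^{1/2}\xi\|$. Let $\xi=\phi(y)\Omega+\xi'$ be real and of bounded energy, with $\phi^2$ even and $\|\xi'\|_K\to0$. Suppose that
\[
\|y\phi\|+\|y\xi\|_K=O(N^{-1/3}),\qquad\|\partial_y\xi\|=O(N^{1/3}),\qquad\langle\mathcal NK\rangle_\xi=O(1).
\]
We claim that
\begin{equation}
\mathcal E_N(\xi)-\mathcal E(\xi)=o(N^{-1/3}).
\label{improved}
\end{equation}
By Eq.~(\ref{Derror}) and $\|(D-b)\xi\|=O(N^{-1/6})$, the difference equals $\int\mathcal B_y(\xi(y),\xi(y))\,dy+O(N^{-1/2})$, where
\[
\mathcal B_y(\xi_1,\xi_2)=\mu^{-1}\langle b\,\xi_1,(b_y-b)\xi_2\rangle+\langle\xi_1,(K_y-K)\xi_2\rangle .
\]
This form is smooth in $y$ and bounded by $C|y|\,\|\xi_1\|_K\|\xi_2\|_K$. Replacing $\xi$ by $\phi\Omega$ costs at most $C\|\xi'\|_K(\|y\xi\|_K+\|y\phi\|)=o(N^{-1/3})$. In $\int\phi^2\mathcal B_y(\Omega,\Omega)\,dy$ the term linear in $y$ vanishes by symmetry, and the rest is $O(N^{-2/3})$. This proves the claim.

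\emph{Upper bound on the energy.} The ground state of $H(P)$ is $\Omega+iP\Omega_1+O(P^2)$ with real $\Omega_1$, since the perturbation linear in $P$ is imaginary. By Eq.~(\ref{fiber}), the expectation of $H(P)-E_0$ in $\Omega+iP\Omega_1$ is $P^2/(2M)+O(|P|^3+P^4)$. Replacing $\Omega_1$ by a vector of bounded particle number changes the coefficient of $P^2$ by arbitrarily little. We use the trial state
\[
\phi\,\Omega+N^{-1/2}\phi'\,\Omega_1,\qquad\phi(y)=N^{1/6}\theta(N^{1/3}y),
\]
where $\theta$ is a smooth, even, compactly supported approximation of $\theta_t$. After restriction to $\mathcal N\le N$, Eq.~(\ref{improved}) applies. Improving both approximations after letting $N\to\infty$ gives $E\le E_0+N^{-1/3}(E_t+o(1))$.

\emph{Convergence of the state.} By Eq.~(\ref{sharp}), the expectation of $H(0)-E_0$ in $\xi_N$ tends to zero. Put $\phi(y)=\langle\Omega,\xi_N(y)\rangle$. The gap of $H(0)$ then gives $\|\xi_N-\phi\Omega\|_K\to0$. The reflection of the bosons maps $\xi_N(y)$ to $\xi_N(-y)$. It commutes with $H(0)$ and so maps $\Omega$ to $\pm\Omega$. Thus $\phi^2$ is even, and Eq.~(\ref{improved}) applies to $\xi_N$. With Eqs.~(\ref{xiN}) and (\ref{lower}),
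\[
\int\Big[\frac{\phi'^2}{2MN}+NW\phi^2\Big]dy\le N^{-1/3}\big(E_t+o(1)\big),\qquad\|\phi\|\to1 .
\]
After the unitary rescaling to the variable $s$, the functions $\phi$ are bounded in $H^1$ and have bounded second moments. Every limit point minimizes the energy of Eq.~(\ref{quartic}), by lower semicontinuity. Hence $\xi_N\to\theta_t(s)\Omega$ in norm, up to a sign.

\emph{Convergence of the density matrix.} In the variable $s$, the derivative in $D_N$ is $N^{-1/6}\partial_s$. Thus $D_N\to b$ on the core $\mathcal D$, now built from functions of $s$, and $e^{\tau D_N}\to e^{\tau b}$ strongly. The vector $\Omega$ is Gaussian, so $\langle\Omega,e^{\tau b}\Omega\rangle=e^{-\tau^2\|b\Omega\|^2/2}$. For each truncation of $H(0)$, the zero-point energy is $\int\ln[1+\Sigma/(\mu\omega^2)]\,d\omega/4\pi$. Differentiating with respect to $1/\mu$ and removing the truncation shows that $\|b\Omega\|^2$ is the $\sigma_P^2$ of Eq.~(\ref{variances}) with $\kappa=0$. For each $\tau$ we conclude that
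\begin{equation}
N^{-1/3}\rho\big(N^{-1/3}s,\;N^{-1/3}s+N^{-1/2}\tau\big)\to\theta_t(s)^2\,e^{-\sigma_P^2\tau^2/2}\quad\text{in }L^1(ds).
\label{local}
\end{equation}
The left side has $L^1(ds)$ norm at most one. By Eq.~(\ref{kernel}) and $\|n\|_\infty\le CN^{1/3}$, it is also bounded by $Ce^{-c\tau^2}$.

\emph{Convergence of the entropy.} Put $\zeta=N^{-1/6}$. Write ${\rm Tr}\,\rho^j$ as an integral over one position $s$ and $j-1$ increments $\tau$. Dominated convergence in Eq.~(\ref{local}) gives, for every integer $j\ge1$,
\[
\zeta^{1-j}\,{\rm Tr}\,\rho^j\to\int\frac{ds\,dp}{2\pi}\,\mathcal W^j,\qquad
\mathcal W(s,p)=\theta_t(s)^2\,\frac{\sqrt{2\pi}}{\sigma_P}\,e^{-p^2/(2\sigma_P^2)} .
\]
Let $Z_N$ be the random variable that equals $\lambda_k/\zeta$ with probability $\lambda_k$. It is bounded by Eq.~(\ref{main}), and we have just computed the limits of its moments. It therefore converges in distribution to $\mathcal W$ under the probability measure $\mathcal W\,ds\,dp/2\pi$. H\"older's inequality and $\bar k\le C/\zeta$ give
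\[
\mathbb E\,Z_N^{-1/4}=\zeta^{1/4}\sum_k\lambda_k^{3/4}\le(1+\zeta\bar k)^{3/4}\Big[\sum_k\frac\zeta{(1+\zeta k)^3}\Big]^{1/4}\le C .
\]
Hence $\log_2Z_N$ is uniformly integrable, and
\[
S-\tfrac16\log_2N=-\mathbb E\log_2Z_N\to-\int\frac{ds\,dp}{2\pi}\,\mathcal W\log_2\mathcal W=\mathcal S(t).
\]
This is Eq.~(\ref{scaling}).

\emph{Side of the peak.} Let $\Theta=\partial_t\ln\theta_t$, and take averages with the density $\theta_t^2$. Differentiating the eigenvalue equation gives $(\theta_t^2\Theta')'=M(s^2-\langle s^2\rangle)\theta_t^2$. The integral of the right side from $0$ to any $s>0$ is negative, so $\Theta$ decreases strictly with $|s|$. For $t\ge0$ the potential increases with $|s|$, so $\theta_t$ also decreases strictly. Two such functions have positive covariance, and therefore $\mathcal S'(t)=-2\,{\rm Cov}(\Theta,\log_2\theta_t^2)<0$.

\end{document}
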